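\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Genus of Generalized Polygons and Cages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the orientable and nonorientable genus of all but finitely many finite thick generalized polygons, and of all cages of girth $6$, $8$ or $12$ and large degree. In particular, the incidence graph of every projective plane of large order $q$, Desarguesian or not, has genus
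$$
\left\lceil\frac{(q-1)^2(q+1)}{3}\right\rceil .
$$
The proof uses no symmetry. We show that the Euler lower bounds are attained by every graph of girth $2m$ and large minimum degree whose order is within a factor $1+c$ of the Moore bound, where $c>0$ depends only on $m$. At girth four this gives the genus of the bipartite Kneser graph $H(n,k)$ for $n\geq Ck^2$, and so proves a conjecture of Metzger and Ulrigg for all large $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1890, Percy Heawood described a map on the torus with seven countries, any two of which share a border \cite{Heawood}. In the usual drawing every country is a hexagon, and the borders form the incidence graph of the projective plane with seven points \cite{Coxeter}. That graph has no cycle shorter than a hexagon, so no embedding of it could have more faces. The example suggests a general question.

\begin{center}
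\begin{minipage}{0.74\textwidth}
\centering\itshape
Which graphs can be drawn on a surface with as many faces as their girth and Euler's formula allow?
\end{minipage}
\end{center}

Let $G=(V,E)$ be a connected graph of minimum degree $\delta\geq2$ and girth at least $2m$. Every face has length at least $2m$, so the orientable genus $\gamma(G)$ and the nonorientable genus $\widetilde\gamma(G)$ satisfy
\begin{equation}\label{eq:euler}
\gamma(G)\geq\lceil g_0\rceil,\qquad
\widetilde\gamma(G)\geq\lceil 2g_0\rceil,\qquad\text{where}\quad
g_0=1-\frac{|V|}{2}+\frac{(m-1)|E|}{2m}.
\end{equation}
Equality requires many short cycles, so the natural candidates are the smallest graphs of a given degree and girth. The Moore bound states that $|V|\geq2\sum_{j<m}(\delta-1)^j$, which is about $2\delta^{m-1}$. A \emph{cage} is a regular graph of least order for its degree and girth \cite{ExooJajcay}. For $m\geq3$, a \emph{generalized $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$, and it is \emph{thick} if $\delta\geq3$. The regular generalized $m$-gons are the graphs meeting the Moore bound, and the thick generalized $3$-gons are the incidence graphs of projective planes \cite{VanMaldeghem}.

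Most exact genus formulas concern girth three or four. Ringel and Youngs treated the complete graphs \cite{RingelYoungs}, Ringel the complete bipartite graphs \cite{Ringel}, and Mohar, Parsons and Pisanski the nearly complete bipartite graphs \cite{MPP}. The starting point of this paper is recent work of Metzger and Ulrigg \cite{MU} on the bipartite Kneser graph $H(n,k)$, in which two copies of the $k$-subsets of an $n$-set are joined by disjointness. They constructed a vertex-transitive quadrangulation of $H(n,2)$ for each prime $n>3$ with $n\equiv3\pmod 8$. They conjectured that $H(n,2)$ attains the Euler bound for all $n\geq7$, and asked about larger $k$ and about nonorientable surfaces. In their later proof of Pisanski's conjecture \cite{MUPisanski}, they asked for structural conditions that force a given graph to have a quadrangulation.

Less is known at larger girth. White \cite{White} used difference sets and voltage graphs to embed the Desarguesian planes, with hexagonal faces when the order is congruent to $2$ modulo $3$. By computer, Metzger and Ulrigg found that the cubic cage of girth $12$ has genus $17$, while for the $6$-regular cage of girth $12$ they obtained only the range $5860$ to $7810$ \cite{PAGE}. In the absence of symmetry, hypergraph matchings give the genus of random and quasirandom graphs asymptotically, but not exactly \cite{AG,RT,JM1,JM2}.

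We show that closeness to the Moore bound is enough to force equality in \eqref{eq:euler}, at every even girth.

\begin{theorem}[Main theorem]\label{thm:main}
For every $m\geq2$ there is a constant $c_m>0$ with the following property. If $G$ has girth at least $2m$, minimum degree $\delta\geq1/c_m$, and at most $(2+c_m)\delta^{m-1}$ vertices, then
$$
\gamma(G)=\lceil g_0\rceil\qquad\text{and}\qquad\widetilde\gamma(G)=\lceil2g_0\rceil .
$$
The same equalities hold for all but finitely many finite thick generalized $m$-gons with $m\geq3$, regular or not. Each value is attained by an embedding in which every face is bounded by a cycle and at most one face has length other than $2m$.
\end{theorem}

\begin{corollary}\label{cor:families}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item The incidence graph of every projective plane of order $q\geq C$ has genus $\lceil(q-1)^2(q+1)/3\rceil$.
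\item Every cage of degree $k\geq C$, girth $g\in\{6,8,12\}$ and order $n$ has genus $\lceil1-n/2+(g-2)kn/(4g)\rceil$.
\item If $n\geq Ck^2$, then $\gamma(H(n,k))=\bigl\lceil1+\frac14\binom nk\bigl(\binom{n-k}{k}-4\bigr)\bigr\rceil$.
\end{enumerate}
In each case, doubling the expression inside the ceiling gives the nonorientable genus.
\end{corollary}

The proof also counts the optimal embeddings. For a regular graph, the next theorem says that on a logarithmic scale their number is the square root of the number of all rotation systems.

\begin{theorem}[Number of minimum-genus embeddings]\label{thm:count}
For fixed $m$, the graphs of Theorem~\ref{thm:main} have $|E|^{(1+o(1))|E|/m}$ rotation systems of minimum genus, as $|E|\to\infty$.
\end{theorem}

An orientable embedding of the required kind is a partition of the darts into directed cycles such that the corners at each vertex form a single cyclic order. To find a partition we use the absorption method of design theory \cite{Keevash,BKLO,GKLO}. We set aside a random reserve and an absorber, cover almost all other darts by a hypergraph matching, cover the remainder using the reserve, and absorb what is left of the reserve. This arrangement follows Delcourt and Postle \cite{DP}, and the reweighting that precedes the matching is a form of the regularity boosting of \cite{GKLO}.

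Two parts need new constructions. The usual absorbers are built from dense subgraphs, which our graphs need not contain. We instead use cones of shortest paths, together with a way of filling circulations in a hypercube. Also, a partition into cycles generally splits the corners at a vertex into many cyclic orders. We join these by switches, in the spirit of the sign switches of \cite{MU}. Every switch acts at two vertices, so we attach a wire that carries its second effect to a place where only its parity matters.

Section~\ref{sec:defs} states the embedding theorem behind Theorem~\ref{thm:main}, and Section~\ref{sec:spokes} shows how to find many disjoint gadgets. Section~\ref{sec:absorber} builds the absorber and Section~\ref{sec:switches} the switches. Section~\ref{sec:nibble} covers most of the remaining darts. Section~\ref{sec:assembly} proves the results above, and Section~\ref{sec:further} lists open problems.

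\section{Definitions and preliminaries}\label{sec:defs}

Graphs are finite and simple, and an \emph{$m$-path} is a path with $m$ edges. Each edge has two \emph{darts}, one in each direction. For an edge or a set of edges $S$, we write $S^\pm$ for the set of all its darts. A set of darts is \emph{balanced} if equally many of them enter and leave each vertex. A \emph{tile} is a directed cycle of length $2m$, regarded as a set of darts, and a \emph{tiling} of a set of darts is a partition of it into tiles.

Suppose that the darts of a connected graph are partitioned into $F$ directed cycles. If one of them enters $v$ along the edge $g$ and leaves along $g'$, we call $(g,g')$ a \emph{corner} at $v$ and put $\rho_v(g)=g'$. Then $\rho_v$ permutes the edges at $v$, and we write $\orb(v)$ for its number of orbits. If $\orb(v)=1$ for all $v$, the $\rho_v$ form a rotation system whose faces are the given cycles \cite{MT}. In general, splitting each vertex according to its orbits gives an embedding in a disjoint union of orientable surfaces. Hence
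\begin{equation}\label{eq:parity}
\sum_v\orb(v)-|E|+F\equiv0\pmod2 .
\end{equation}

\begin{definition}[Near-Moore graphs]\label{def:nearmoore}
Let $G$ be a bipartite graph of girth at least $2m$ with classes $V_0,V_1$ and $N$ edges. We call $G$ \emph{$(m,c,\varepsilon)$-near-Moore} if there are numbers $d_0,d_1\geq N^\varepsilon$, equal when $m$ is odd, such that
$$
d_i+1\leq\deg v\leq(1+c)d_i\quad(v\in V_i)\qquad\text{and}\qquad N\leq(1+c)(d_0d_1)^{m/2}.
$$
\end{definition}

\begin{lemma}[Sources of near-Moore graphs]\label{lem:sources}
Let $m\geq2$ and $0<c\leq1/(3m)$.
\begin{enumerate}[label=(\alph*)]
\item A graph of girth at least $2m$ and minimum degree $d+1\geq3$ with at most $(2+c/2)d^{m-1}$ vertices is $(m,c,1/(m+1))$-near-Moore.
\item For $m\geq3$, all but finitely many finite thick generalized $m$-gons are $(m,c,1/17)$-near-Moore.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:sources}. Our main task is the following theorem.

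\begin{theorem}[Embeddings with prescribed faces]\label{thm:prescribed}
For every $m\geq2$ there is $c>0$ such that the following holds for every $\varepsilon>0$ and all sufficiently large $N$. Let $G$ be an $(m,c,\varepsilon)$-near-Moore graph with $N$ edges, and let $Z$ be a set of at most $12m^2$ edges. Let $W_1,\dots,W_t$ be vertex-disjoint directed cycles of $G-Z$, each of length at least $2m$ and of total length at most $12m^2$. Suppose that
$$
2(N-|Z|)-\sum_j|W_j|=2mF
$$
for an integer $F$, and that $|V|-(N-|Z|)+F+t$ is even. Then $G-Z$ has a cellular orientable embedding whose faces are $W_1,\dots,W_t$ and $F$ tiles.
\end{theorem}

From now on $G$ is near-Moore and $c$ is sufficiently small in terms of $m$. Put $d=\min(d_0,d_1)$ and $M=(d_0d_1)^{m/2}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $m$, while $o(1)$ refers to $N\to\infty$ with $m,c,\varepsilon$ fixed. The \emph{load} $\ld(Y)$ of an edge set $Y$ is the maximum of $\deg_Y(v)/\deg v$ over all vertices. The load of a dart set is that of its underlying edges. For a vertex $u$ and an edge $g$, put
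$$
\nu_u(g)=\frac1N\,\#\{m\text{-paths that start at $u$ and contain }g\}.
$$

\begin{proposition}[Counting paths]\label{prop:paths}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Two vertices are joined by at most one path of length less than $m$. Distinct $m$-paths with the same ends are internally disjoint.
\item The $m$-paths from a vertex $u$ have distinct last edges. At least $M\geq(1-c)N$ of them avoid any one given first edge, and $O(N/d)$ of them contain a given vertex other than $u$.
\item We have $\sum_{g\in Y}\nu_u(g)=O(\ld Y)$ for every edge set $Y$, and $\sum_u\deg(u)\nu_u(g)=O(1)$ for every edge $g$. In particular, $\nu_u(g)=O(1/d)$, and each edge lies on $O(N/d)$ $m$-paths.
\item Each edge $xy$ lies on between $(1-2c)N$ and $N$ cycles of length $2m$. The other edges of such a cycle are covered by an $m$-path from $x$ and an $m$-path from $y$, and either path determines the cycle.
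\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from the girth. Two $m$-paths from $u$ with the same last edge traverse it in the same direction, since $G$ is bipartite, so they are equal by (i). An $m$-path is built by $m$ choices, with between $d_i$ and $(1+c)d_i$ options at a vertex of $V_i$. This gives (ii), because prescribing one step loses a factor of at least $d$. Requiring one step to lie in $Y$ gives the first estimate of (iii). For the second, fix the position and direction of $g$ and build the path outward from $g$. The $m-1$ choices and the factor $\deg u$ are bounded by the degrees of $m$ consecutive vertices, so the total is $O(M)$, and $M\leq N$ by (ii).

For (iv), at least $2M-N$ edges are the last edge both of an $m$-path from $x$ and of an $m$-path from $y$, neither starting with $xy$. The two paths traverse this edge in opposite directions. With $xy$ they form a closed nonbacktracking walk of length $2m$, which is a cycle. The rest follows from (i) and (ii).
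\end{proof}

By (iii) and (iv), two distinct edges lie on $O(N/d)$ common $2m$-cycles.

We use Chernoff's bound and McDiarmid's inequality \cite{McDiarmid}. The latter says that a function of independent variables, the $j$th of which can change it by at most $b_j$, differs from its mean by $s$ or more with probability at most $2\exp(-2s^2/\sum b_j^2)$. We also use the following case of a theorem of Ehard, Glock and Joos \cite[Theorem~1.2]{EGJ}.

\begin{theorem}[Pseudorandom matchings]\label{thm:EGJ}
Let $r\geq2$, let $\beta=1/(100r^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\beta^2})$ edges. Given at most $\exp(\Delta^{\beta^2})$ sets $\mathcal E$ of edges of $\mathcal H$, each of size at least $\Delta^{3/2}$, there is a matching that contains $(1\pm\Delta^{-\beta})|\mathcal E|/\Delta$ edges of each $\mathcal E$.
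\end{theorem}

\section{Spokes and the placement of gadgets}\label{sec:spokes}

Our gadgets are made from shortest paths to a random edge.

\begin{lemma}[Spokes]\label{lem:spokes}
Let $U$ be a set of at most $12m$ vertices and $B$ a set of $O(1)$ vertices. With probability at least $9/10$, a uniformly random edge is the last edge of an $m$-path $P_u$ from every $u\in U$, and the initial $(m-1)$-paths $S_u$ of the $P_u$ meet $U\cup B$ only in their first vertices and meet each other only in their last vertices.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:paths}(ii), $P_u$ exists with probability at least $1-c$, equals any given $m$-path from $u$ with probability $1/N$, and meets $(U\cup B)\setminus\{u\}$ with probability $O(1/d)$.

Suppose that all the paths exist and avoid these vertices, and that $S_u$ first meets $S_{u'}$ at $a$. The two paths agree from $a$ onward, since otherwise they would form, with the random edge, a graph containing a cycle of length less than $2m$. Thus both reach $a$ after the same number $j\geq1$ of steps. If $j\leq m-2$, then the predecessor of $a$ on $S_u$ is joined to $u'$ by a path of length $j+1<m$ through $a$. That path is unique, so the $j$th step of $P_u$ is determined by the earlier steps. This has probability $O(1/d)$. The total probability of failure is at most $12mc+o(1)$.
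\end{proof}

We call $S_u$ a \emph{spoke}. Spokes from vertices of one class end at a common vertex, their \emph{apex}. A \emph{long spoke} from $y$ is a uniformly random edge $yy'$ followed by the spoke from $y'$. Several long spokes from $y$ use independent choices of $y'$, which are distinct and avoid any $O(1)$ given vertices with probability $1-o(1)$. A long spoke equals a given $m$-path from $y$ to $z$ with probability at most
\begin{equation}\label{eq:longspoke}
\frac1{\deg y}\cdot\frac{\deg z}{N}=O(1/N),
\end{equation}
because either $y$ and $z$ lie in one class or $d_0=d_1$.

\begin{definition}[Spread gadgets]
A \emph{gadget} is a random set of $O(1)$ edges, together with a fixed set $U$ of $O(1)$ vertices called its \emph{roots}. It is \emph{$C$-spread} if it contains each edge $g$ with probability at most $C\sum_{u\in U}\nu_u(g)$, and \emph{spread} if this holds with $C=O(1)$.
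\end{definition}

A uniformly random edge at a root, a path $P_u$ from a root, and a long spoke from a root are all spread. A union of $O(1)$ spread gadgets is spread, and it stays spread when we condition on an event of probability at least $1/2$. We always condition on the success of the construction in question.

Any two vertices $u,v$ are joined by a spread \emph{connector}. If they lie in different classes, this is the path of length $2m-1$ formed by a spoke from $u$ and a long spoke from $v$. If they lie in one class, it is formed by two long spokes, and is a path of length $2m$, or a $2m$-cycle when $u=v$. The inner vertices of a connector can be made to avoid any $O(1)$ given vertices. In particular, $G-Z$ is connected.

\begin{lemma}[Placement]\label{lem:placement}
Let $C\geq1$ and $\lambda\geq d^{-1/2}$ satisfy $C^2\lambda=o(1)$. Consider a family of $C$-spread gadgets in which each vertex $v$ is a root at most $\lambda\deg v$ times, and an edge set $Y$ of load at most $\lambda$. Then the gadgets have outcomes that are disjoint from $Y$ and from each other and whose union has load $O(C\lambda)$.
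\end{lemma}

\begin{proof}
By the second estimate of Proposition~\ref{prop:paths}(iii), the expected numbers of edges at $v$ in the gadgets sum to at most $aC\lambda\deg v$, for a constant $a\geq1$. Sample the gadgets in turn, each conditioned to avoid $Y$ and the earlier outcomes. Stop if the chosen edges reach load more than $5aC\lambda$. Before stopping, the first estimate of Proposition~\ref{prop:paths}(iii) shows that the excluded event has probability $O(C^2\lambda)\leq1/2$. So conditioning at most doubles every probability.

Let $b=O(1)$ bound the sizes of the gadgets, and let $\xi$ count the chosen edges at $v$. Applying $e^x\leq1+2x$ for $0\leq x\leq1$ at each step gives $\mathbb E\,e^{\xi/b}\leq\exp(4aC\lambda\deg v/b)$. Thus $\xi>5aC\lambda\deg v$ has probability at most $\exp(-\sqrt d/b)$. There are at most $d^{1/\varepsilon}$ vertices, so with positive probability the process never stops.
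\end{proof}

Put $\eta=\exp(-\sqrt{\log N})$. A set of edges or darts is \emph{sparse} if its load is at most $\eta(\log N)^{O(1)}$. A family of vertex sets or cycles is \emph{sparse} if each vertex $v$ lies in at most $\eta(\log N)^{O(1)}\deg v$ members.

Through Section~\ref{sec:switches} we maintain a sparse set of \emph{used} edges. Initially it consists of $Z$ and the edges of the $W_j$, and it includes every set to which we apply a lemma of Section~\ref{sec:absorber}. To \emph{place} a family of spread gadgets whose root sets form a sparse family is to apply Lemma~\ref{lem:placement} with $Y$ the set of used edges. The outcomes lie on distinct \emph{new} edges, which then count as used. We do this in $O(1)$ rounds, so the used edges remain sparse. The condition on roots holds whenever each root can be charged to an incident used edge, with no edge charged more than $(\log N)^{O(1)}$ times. We check it explicitly only when it is not of this form.

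\section{The absorber}\label{sec:absorber}

Given a sparse set $X$ of darts, we construct one set $A$ that can be tiled together with any balanced subset of $X$ of size divisible by $2m$. We must also keep some control of the corners. Two tiles that run along a path in opposite directions create an orbit of length two at each inner vertex, and no change elsewhere can repair it. The next definition prevents this.

\begin{definition}[Boosters]
A \emph{booster} for a dart set $W$ is a set $B$ of darts on distinct edges, none of them an edge of $W$, such that $B$ has a tiling and $B\cup W$ has a tiling in which each tile contains at most one dart of $W$.
\end{definition}

\subsection{Cones and digons}

We call the two darts $g^\pm$ of an edge a \emph{digon}, and in the next lemma we regard a digon as a directed cycle.

\begin{lemma}[Cones]\label{lem:cone}
Let $i\in\{0,1\}$, and let $\mathcal W$ be a family of edge-disjoint directed cycles of total length at most $8m$. There is a spread gadget, rooted at the vertices of $\mathcal W$, that consists of the following edge-disjoint parts: an $(m-1)$-path $S_x$ from each vertex $x\in V_i$ of $\mathcal W$, and for each $W\in\mathcal W$ a booster for
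$$
W\cup\bigcup_{x\in V(W)\cap V_i}S_x^\pm .
$$
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:spokes} to choose the $S_x$ as spokes and to choose, for each dart $e$ of $\mathcal W$, a long spoke $R_e$ from its end outside $V_i$. These at most $12m$ paths have the same apex. If $e$ has ends $x\in V_i$ and $y$, then $e$, $S_x$ and $R_e$ form a $2m$-cycle. Let $f_e$ be the tile on this cycle that contains $e$.

Fix $W\in\mathcal W$. The tiles of its two darts at $x$ use $S_x$ in opposite directions. The tiles of its two darts at $y$ use their long spokes in opposite directions, so these two long spokes form a tile. Thus the directed long spokes of $W$ have a tiling, and their union with the displayed set is tiled by the $f_e$. It remains to separate the $m$ darts of each $f_e$ that lie outside $R_e$.

Call these darts $p_1=e,p_2,\dots,p_m$, in order from $y$ to the apex, and put $f_m=f_e$. For $j=m,\dots,2$, suppose that $f_j$ is a tile containing $p_1,\dots,p_j$ and no other $p_k$. Cut it at the common vertex of $p_{j-1}$ and $p_j$ and at the opposite vertex. This gives a directed $m$-path $H$ containing $p_1,\dots,p_{j-1}$ and a directed $m$-path $H'$ containing $p_j$. Choose $R$ and $R'$ independently and uniformly from the $m$-paths other than $H$ that join the ends of $H$. Direct $R$ like $H'$ and $R'$ like $H$, and put $f_{j-1}=H\cup R$. Then $R\cup R'$ is a tile, and
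$$
f_j\cup(R\cup R')=f_{j-1}\cup(R'\cup H').
$$
Add each tile $R\cup R'$ to the booster. Together with $f_e$, these tiles can be rearranged into $f_1$ and the tiles $R'\cup H'$, each of which contains exactly one $p_k$.

We check that the added paths are disjoint and spread. We claim inductively that $f_j$ equals any given tile with probability $O(1/N)$. For $j=m$ this is \eqref{eq:longspoke}. Let $t(H)$ be the number of options for $R$. There are $O(N/d)$ possibilities for $H$, since it contains $e$, and each occurs with probability $O(t(H)/N)$. So $t(H)<\sqrt d$ has probability $o(1)$. Otherwise, by Proposition~\ref{prop:paths}(i), the inner vertices of $R$ and $R'$ avoid each other and everything chosen earlier with probability $1-o(1)$. Each of the undirected cycles $H\cup R$ and $H\cup R'$ takes a given value with probability $O(t(H)/N)/t(H)=O(1/N)$, which proves the claim. These cycles pass through $e$, so $R$ and $R'$ are spread by Proposition~\ref{prop:paths}(iv).
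\end{proof}

We call this gadget a \emph{cone} over $\mathcal W$. If a cycle is not needed, its cone leaves the digons of its spokes uncovered. The next lemma deals with them.

\begin{lemma}[Absorbing digons]\label{lem:digons}
For a sparse edge set $S$, one can place a sparse dart set $A_1$ such that $A_1\cup(S')^\pm$ has a tiling for every $S'\subseteq S$ with $m\mid|S'|$. Each of its tiles has at most one dart outside the boosters of $A_1$.
\end{lemma}

\begin{proof}
First let $h,h'$ be distinct edges with a common end $x\in V_i$, and take a cone over $\{h^\pm,(h')^\pm\}$. Let $T$ consist of $S_x^\pm$ and the two boosters. Both $T\cup h^\pm$ and $T\cup(h')^\pm$ have tilings. We call $T$ an \emph{exchanger} for $h$ and $h'$.

Next let $J$ be a set of $m$ edges. Place a new edge at a vertex of $J$, and then a cone over its digon. The edge and the spoke form a set $J'$ of $m$ edges, with a booster $B$ for $(J')^\pm$. Match $J$ with $J'$. For each matched pair, place a connector from an end of one edge to an end of the other. This gives a sequence of edges $h_0,h_1,\dots,h_k$ with $h_0\in J$ and $h_k\in J'$, in which consecutive edges meet. Place an exchanger $T_j$ for $h_{j-1}$ and $h_j$, for $1\leq j\leq k$. Let $A_J$ consist of $B$ and all the sets $T_j\cup h_j^\pm$ with $j\geq1$, over all $m$ pairs. Then $A_J$ has a tiling. So does $A_J\cup J^\pm$, because it is partitioned by $B\cup(J')^\pm$ and the sets $T_j\cup h_{j-1}^\pm$.

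Finally, list $S$ in any order. After each of its edges, insert $m$ new edges placed at one of its ends. Place $A_J$, in the same rounds, for every $m$-set $J$ that lies within $m+1$ consecutive terms of the list. Let $A_1$ consist of these sets and the digons of the inserted edges. Given $S'$, delete $S\setminus S'$ from the list and cut what remains into runs of $m$ terms. Each run skips at most one deleted term, so it is one of the sets $J$. Tile $A_J\cup J^\pm$ for these sets and $A_J$ for the others.
\end{proof}

\subsection{Absorbing balanced sets}

\begin{lemma}[Reduction to short cycles]\label{lem:short}
Let $X$ be a sparse set of darts on distinct edges. One can place a sparse set $Y$ of darts on distinct edges, and find a sparse family $\mathcal C$ of directed cycles of length at most $8m$ in $X\cup Y$, such that $L\cup Y$ is a disjoint union of members of $\mathcal C$ for every balanced $L\subseteq X$.
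\end{lemma}

The proof, which routes $X$ through a hypercube, is in Appendix~\ref{app:short}. A dart is \emph{single} in a set of darts if its reverse is not in that set.

\begin{proposition}[The absorber]\label{prop:absorber}
Let $X$ be a sparse set of darts on distinct edges. One can place a sparse dart set $A$ such that $A\cup L$ has a tiling for every balanced $L\subseteq X$ with $2m\mid|L|$. In each tile, all darts but at most one are single in $A\cup X$.
\end{proposition}

\begin{proof}
Take $Y$ and $\mathcal C$ from Lemma~\ref{lem:short}. Place a cone over each $W\in\mathcal C$, with booster $B_W$ and set of spoke edges $S_W$. The case $L=\emptyset$ of the lemma shows that $|Y|$ is even. We can therefore add fewer than $m$ new edges to $\bigcup S_W$ to obtain a set $S$ with $2m\mid|Y|+2|S|$. Apply Lemma~\ref{lem:digons} to $S$, and put
$$
A=Y\cup S^\pm\cup A_1\cup\bigcup_{W\in\mathcal C}B_W .
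$$
Given $L$, partition $L\cup Y$ into members of $\mathcal C$. Tile $W\cup S_W^\pm\cup B_W$ for these members and $B_W$ for all others. What remains is $A_1\cup(S')^\pm$ for some $S'\subseteq S$. Each $|W|+2|S_W|$ is divisible by $2m$, so $2|S'|\equiv|L|+|Y|+2|S|\equiv0\pmod{2m}$. Lemma~\ref{lem:digons} completes the tiling. Every tile has at most one dart outside the boosters, and booster darts are single.
\end{proof}

\subsection{A parity gadget}

Our switches will preserve the parity of $\sum_{v\in V_i}\orb(v)$ for each class separately, whereas \eqref{eq:parity} controls only the total. One more gadget is needed to close this gap.

A partition of a dart set into closed trails defines a successor map, which is a bijection from the darts entering $V_0$ to those leaving $V_0$. The \emph{relative sign} of two partitions of the same set is the sign of the permutation by which their successor maps differ. The following proof rests on P\'olya's observation that signs cannot be attached to the entries of a $3\times3$ matrix so as to turn its determinant into its permanent \cite{Polya}.

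\begin{lemma}[Parity gadget]\label{lem:polya}
One can place a sparse dart set $A'$ having two tilings of relative sign $-1$. In each of their tiles, all darts but at most one are single in $A'$.
\end{lemma}

\begin{proof}
Fix $x\in V_0$ and $y\in V_1$. Place three connectors $P_1,P_2,P_3$ directed from $y$ to $x$. Place three trails $Q_1,Q_2,Q_3$ from $x$ to $y$, each a new edge followed by a connector. Each $P_i\cup Q_j$ is a closed trail of length $4m$. Place an absorber $A_{ij}$ for it by Proposition~\ref{prop:absorber}, and fix tilings of $A_{ij}$ and of $A_{ij}\cup P_i\cup Q_j$. Let $s_{ij}$ be the sign of the second tiling relative to the first together with the closed trail $P_i\cup Q_j$. Let $A'$ be the union of all these sets.

Each permutation $\sigma$ of $\{1,2,3\}$ gives a tiling of $A'$ in which $P_i\cup Q_{\sigma(i)}$ is tiled with $A_{i\sigma(i)}$. Compare it with the partition consisting of the nine tilings of the $A_{ij}$ and the trails $P_i\cup Q_i$. Re-pairing the trails changes the successor map only at $x$, so the relative sign is $\sgn(\sigma)\prod_is_{i\sigma(i)}$. The product of these six signs is $(-1)^3\prod s_{ij}^2=-1$. Hence two of them differ.
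\end{proof}

\section{Joining the orbits at a vertex}\label{sec:switches}

We now fix the structure that is set aside before the bulk of the tiles are chosen.

\begin{construction}[The reserve and the core]\label{con:core}
For each edge outside $Z$ and the $W_j$ independently, with probability $2\eta$ put a uniformly chosen dart of that edge into a set $X_0$. We fix an outcome in which $\ld(X_0)\leq3\eta$ and
\begin{equation}\label{eq:reserve}
\text{every dart lies in at least $\eta^{2m}N$ tiles whose other darts belong to }X_0 .
\end{equation}
Regard the edges of $X_0$ as used. Complete each dart of $X_0$ to a tile by placing a connector, and let $X$ be the union of these tiles. Place an absorber $A$ for $X$ and a parity gadget $A'$. The \emph{core} is $X\cup A\cup A'$.
\end{construction}

Such an outcome exists. The load bound follows from Chernoff's bound. The count in \eqref{eq:reserve} has mean at least $\eta^{2m-1}N/2$. One edge changes it by $O(N/d)$, and these effects sum to $O(N)$. By McDiarmid's inequality, \eqref{eq:reserve} fails for a given dart with probability at most $2\exp(-\Omega(\eta^{4m}d))$.

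\begin{definition}[Thetas and ladders]
A \emph{theta} consists of four distinct $m$-paths with the same two ends, two directed each way. Its two \emph{states} are the two tilings obtained by pairing oppositely directed paths. At either end it has two \emph{in-edges} and two \emph{out-edges}. A \emph{ladder} at $v$ is a sequence of $k\geq1$ thetas with an end at $v$, together with disjoint pairs $Q_0,\dots,Q_k$ of edges at $v$, such that the $j$th theta has in-edges $Q_{j-1}$ and out-edges $Q_j$ at $v$. The edges of $Q_0\cup Q_k$ are \emph{outer}, and the others are \emph{inner}.
\end{definition}

A state matches the in-edges to the out-edges at each end. Changing the state changes both matchings and no other corner. The corners of a ladder form two strands from $Q_0$ to $Q_k$, and changing the state of any one of its thetas exchanges the ends of these strands.

\begin{construction}[Guards and switches]\label{con:guards}
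For each dart that is single in the core, place a connector that completes its reverse dart to a tile, called its \emph{guard}. At each end $v$ of the dart, \emph{assign} to $v$ the other edge of the guard at $v$. One dart of each assigned edge is still free.

Let $g_1,\dots,g_k$ be the edges assigned to $v$, where $k\geq1$ by \eqref{eq:reserve}. Place new edges $h_0,\dots,h_k$ and $g'_1,\dots,g'_k$ at $v$. The $j$th \emph{switch} of $v$ consists of $h_{j-1}$ as an in-edge, $h_j$ as an out-edge, $g_j$ in the direction of its free dart, and $g'_j$ in the opposite direction. The edges of these switches are the \emph{ports} of $v$.
\end{construction}

Order each class $V_i$ linearly. Let $v^+$ be the successor of $v$ in its class, with $v^+=v$ for the last vertex.

\begin{construction}[Wires]\label{con:wires}
For each vertex $v$ with $k$ switches, place pairs $Q_0,\dots,Q_k$ of new edges at $v^+$. This is a sparse family because $\deg v\leq2\deg v^+$. Choose the edges so that their other ends, for $Q_{j-1}\cup Q_j$, differ from the other ends of the edges of the $j$th switch. For the $j$th switch we build a \emph{wire} of four thetas in two rounds; see Figure~\ref{fig:wire}.
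\begin{enumerate}[label=(\roman*)]
\item Extend the four edges of the switch by spokes to an apex $u$, forming a theta $\Theta_1$ with the prescribed directions at $v$. Extend the edges of $Q_{j-1}\cup Q_j$ by spokes to an independent apex $u'$, forming a theta $\Theta_4$ with in-edges $Q_{j-1}$ and out-edges $Q_j$ at $v^+$. By two applications of Lemma~\ref{lem:spokes}, we may place these as one gadget in which they share no vertex, except $v$ when $v=v^+$.
\item Let $uy_1,uy_2$ be the in-edges of $\Theta_1$ at $u$, and let $u'y'_1,u'y'_2$ be the out-edges of $\Theta_4$ at $u'$. Place spokes from $y_1,y_2,y'_1,y'_2$ to an apex $z$, two edges $zz_1,zz_2$, and spokes from both $u$ and $u'$ to both $z_1$ and $z_2$. Writing $\leadsto$ for a spoke, let $\Theta_2$ and $\Theta_3$ consist of the following directed paths, for $a=1,2$:
$$
\Theta_2:\quad u\to y_a\leadsto z,\quad z\to z_a\leadsto u;\qquad\qquad
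\Theta_3:\quad u'\leadsto z_a\to z,\quad z\leadsto y'_a\to u'.
$$
\end{enumerate}
\end{construction}

To see that (ii) is a spread gadget, choose $zz_1$ uniformly among all edges, with $z$ in the appropriate class. Then choose $zz_2$ uniformly among the edges at $z$, so that it too is uniform among all edges. With probability at least $3/4$, we have $z_1\neq z_2$ and Lemma~\ref{lem:spokes} succeeds for both edges with $U=\{u,u',y_1,y_2,y'_1,y'_2\}$. A spoke to $z_1$ can meet a spoke to $z_2$ only at $u$ or $u'$, since two $m$-paths from $z$ with different first edges can meet again only at their last vertices. Thus $\Theta_2$ and $\Theta_3$ share just the edges $zz_1$ and $zz_2$, which they use in opposite directions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\foreach \i/\j in {0/1,1/2,2/3,3/4}{
  \foreach \b in {-42,-14,14,42}{\draw[black!60] (3*\i,0) to[bend left=\b] (3*\j,0);}
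  \node at (3*\i+1.5,0.95) {$\Theta_{\j}$};}
\foreach \i/\n in {0/v,1/u,2/z,3/{u'},4/{v^+}}{
  \fill (3*\i,0) circle (2.3pt);
  \node at (3*\i,0.45) {$\n$};}
\node at (0,-0.85) {switch};
\foreach \i in {1,2,3}{\node at (3*\i,-0.85) {short ladder};}
\node at (12,-0.85) {long ladder};
\end{tikzpicture}
\caption{A wire. Each curve is an $m$-path, and consecutive thetas share two edges at their common end.}
\label{fig:wire}
\end{figure}

Consecutive thetas of a wire form \emph{short} ladders at $u$, $z$ and $u'$. The thetas $\Theta_4$ of all the wires of $v$ form a \emph{long} ladder at $v^+$. Every end of a theta is either a switch or part of exactly one of these ladders.

The \emph{skeleton} consists of the cycles $W_j$, the guards and the thetas. These use pairwise disjoint sets of darts, none of them in the core. Join two edges of $G-Z$ at $v$ if in some state they form a corner of the skeleton at $v$, other than a corner of a switch of $v$. The resulting components are the \emph{blocks} at $v$. The corners just used are \emph{block corners}.

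\begin{lemma}[Blocks]\label{lem:blocks}
The edges of a block have at most four darts outside the skeleton. In no state do block corners alone form an orbit.
\end{lemma}

\begin{proof}
Call an edge \emph{double} if both its darts are in the skeleton. Both darts of an inner edge of a ladder belong to the thetas of that ladder, and its outer edges are not double. So the edges of a ladder form a block, for which both claims hold.

Every other block is a path or a cycle of edges, linked by corners that do not depend on the states. A path has at most two darts outside the skeleton. A cycle would consist of double edges, so it suffices to show that every such corner lies in a block containing an edge that is not double. No edge of a $W_j$ is double. A guard has two double edges, its assigned edges, and they are not consecutive. On a path of a theta, only the first and last edges can be double. This settles $m\geq3$. When $m=2$, each path of $\Theta_2$ or $\Theta_3$ has an edge that is not double. A path of $\Theta_1$ or $\Theta_4$ with two double edges shares its middle vertex and an edge with such a path, so the conclusion holds there too.
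\end{proof}

\begin{proposition}[Joining orbits]\label{prop:joining}
Suppose that the darts of $G-Z$ outside the skeleton are tiled. Suppose that, for all states of the thetas, every orbit of every $\rho_v$ contains a port of $v$. Suppose also that for some choice of states
\begin{equation}\label{eq:classparity}
\sum_{v\in V_i}\orb(v)\equiv|V_i|\pmod2\qquad(i=0,1).
\end{equation}
Then the states can be chosen so that $\orb(v)=1$ for every $v$.
\end{proposition}

\begin{proof}
Let $\bar\rho_v$ be the permutation obtained by omitting from the orbits of $\rho_v$ the inner edges of all ladders at $v$. It also has $\orb(v)$ orbits. Changing the state of one theta in a ladder multiplies it on the left by the transposition of the last pair of that ladder.

To \emph{flip} a switch of $v$ is to change the states of all four thetas of its wire. The two changes in each short ladder cancel. A flip therefore multiplies $\bar\rho_v$ by the transposition of the two out-edges of the switch, multiplies $\bar\rho_{v^+}$ by the transposition $\tau_v$ of the last pair of the long ladder, and changes nothing else in the permutations $\bar\rho$. In particular, flips preserve \eqref{eq:classparity}.

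Start from states satisfying \eqref{eq:classparity}, and treat the vertices of each class in order. If $v\neq v^+$, examine the switches of $v$ in turn, and flip one exactly when its out-edges lie in different orbits. A flip merges these two orbits. After a switch has been examined, its out-edges lie in one orbit, and this orbit also contains their predecessors, the in-edges. Consecutive switches share an edge, so in the end all ports of $v$ lie in one orbit. Hence $\orb(v)=1$, and no earlier vertex has been disturbed.

When we reach the last vertex $v$ of a class, $\orb(v)$ is odd by \eqref{eq:classparity}. Select switches by the same rule, ignoring the factors $\tau_v$. Exactly $\orb(v)-1$ switches are selected, which is an even number. The transposition $\tau_v$ is disjoint from those of the switches, so its copies cancel when the selected switches are flipped. Again $\orb(v)=1$.
\end{proof}

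\section{Tiling most of the remaining darts}\label{sec:nibble}

Let $D$ be the set of darts of $G-Z$ outside the core and the skeleton. It is balanced, and its complement is sparse.

\begin{lemma}[A fractional tiling]\label{lem:fractional}
The tiles $f\subseteq D$ have weights $\omega(f)\in[1/2,2]$ such that $\sum_{f\ni e}\omega(f)=N$ for every $e\in D$.
\end{lemma}

The proof is in Appendix~\ref{app:fractional}. In passing from these weights to disjoint tiles, we must not create an orbit that misses the ports. Put $K=\lceil\eta^{-6m}\rceil=N^{o(1)}$. Given a label in $\{1,\dots,K\}$ for each block, call a tile \emph{ascending} if, for each of its corners $(g,g')$ at a vertex $v$, the block of $g'$ at $v$ has label one greater than the block of $g$ at $v$.

\begin{proposition}[Ascending tiles]\label{prop:ascending}
For some labeling there is a family of disjoint ascending tiles in $D$ such that the uncovered darts of $D$ have load $O(1/K)$. Moreover, there are at least $N^{(1-o(1))N/m}$ such families.
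\end{proposition}

\begin{proof}
Choose the labels uniformly and independently. Call $e\in D$ \emph{usable} if its block at its tail has label greater than $1$ and its block at its head has label less than $K$. Ascending tiles contain only usable darts. The number of unusable darts leaving $v$ has mean at most $2\deg v/K$. It depends on at most $2\deg v$ labels, each of which changes it by at most four, by Lemma~\ref{lem:blocks}. So with probability $1-o(1)$ it is at most $3\deg v/K$ for all $v$.

Fix $e\in D$ and condition on two labels that make it usable. By Proposition~\ref{prop:paths}(iv), only $O(N/d)$ tiles in $D$ through $e$ have a corner within one block, since at that corner the path determining the tile has at most four options. Every other such tile involves $4m$ distinct blocks, so it is ascending with probability
$$
\kappa=\frac1{K^2}\left(\frac{K-1}{K^2}\right)^{2m-2}=N^{-o(1)}.
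$$
One of the remaining labels affects only those tiles through $e$ that contain one of at most four other darts. It therefore changes the weight of the ascending tiles through $e$ by $O(N/d)$, and these effects sum to $O(N)$. By McDiarmid's inequality, this weight is $(1\pm d^{-1/4})\kappa N$ except with probability at most $2\exp(-\Omega(\kappa^2\sqrt d))$. Fix a labeling for which all these estimates hold.

Fix a constant $0<\theta\leq\min(\varepsilon,1/2)$. Keep each ascending tile $f\subseteq D$ independently with probability $N^{\theta-1}\omega(f)$. The kept tiles form a $2m$-uniform hypergraph on the usable darts. With probability at least $1/2$, Chernoff's bound shows that all degrees are $(1\pm N^{-\theta/5})\kappa N^\theta$ and that all codegrees, whose means are $O(N^\theta/d)=O(1)$, are at most $\log^2N$.

In that case put $\Delta=(1+N^{-\theta/5})\kappa N^\theta$. Let $a_v\geq d/2$ be the number of usable darts leaving $v$, and let $\mathcal E_v$ be the set of kept tiles through $v$. Then $|\mathcal E_v|\geq(1-2N^{-\theta/5})\Delta a_v\geq\Delta^{3/2}$. Theorem~\ref{thm:EGJ} gives a matching with at least $(1-1/K)a_v$ tiles through each $v$. At most $4\deg v/K$ uncovered darts of $D$ leave $v$, and by balance the same number enter it.

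Each family with this property has at least $F_1$ tiles, where $F_1=(1-o(1))N/m$. It is therefore kept with probability at most $(2N^{\theta-1})^{F_1}$. Some such family is kept with probability at least $1/2$, so there are at least $\frac12(N^{1-\theta}/2)^{F_1}$ of them. The constant $\theta$ can be arbitrarily small.
\end{proof}

\section{Final assembly}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:prescribed}]
Carry out Constructions~\ref{con:core}, \ref{con:guards} and~\ref{con:wires}, and take any family from Proposition~\ref{prop:ascending}. For each uncovered $e\in D$, consider a uniformly random tile through $e$ whose other darts lie in $X_0$. By \eqref{eq:reserve} and Proposition~\ref{prop:paths}(iv), the edges of those other darts form a $C$-spread gadget rooted at the ends of $e$, with $C=O(\eta^{-2m})$. Apply Lemma~\ref{lem:placement} with $Y=\emptyset$ and $\lambda$ a constant multiple of $1/K$, so that $C^2\lambda=O(\eta^{2m})$. We obtain disjoint \emph{covering tiles}, one for each uncovered dart.

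Let $L$ be the set of darts of $X$ outside the covering tiles, and give $A'$ one of its two tilings. All darts of $G-Z$ outside $A\cup L$ are now partitioned into the $W_j$ and tiles, and $A$ itself has a tiling. Hence $L$ is balanced, and the first hypothesis of the theorem gives $2m\mid|L|$. Tile $A\cup L$ by Proposition~\ref{prop:absorber}.

We claim that, for all states of the thetas and either tiling of $A'$, every orbit of $\rho_v$ contains a port of $v$. A corner at $v$ of a covering tile, or of a tile of $A\cup L$ or $A'$, involves a dart that is single in the core. The guard of this dart puts its edge in the same orbit as an edge assigned to $v$, which is a port. A corner of a switch of $v$ consists of ports. So an orbit without a port uses only block corners and corners of ascending tiles. The former preserve the label and the latter increase it. The orbit therefore consists of block corners alone, contrary to Lemma~\ref{lem:blocks}.

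The partition has $F+t$ cycles. By \eqref{eq:parity} and the second hypothesis, $\sum_v\orb(v)\equiv|V|\pmod2$. Exchanging the two tilings of $A'$ changes the sign of the permutation $\prod_{v\in V_0}\rho_v$ of the edges, and so changes the parity of $\sum_{v\in V_0}\orb(v)$. One of the two tilings therefore gives \eqref{eq:classparity} for $i=0$, and hence for $i=1$. Proposition~\ref{prop:joining} now produces the required rotation system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c\leq1/(3m)$ as in Theorem~\ref{thm:prescribed}. If $c_m$ is small enough, and finitely many generalized polygons are excluded, Lemma~\ref{lem:sources} shows that $G$ is near-Moore with $N$ large. By \eqref{eq:euler}, it suffices to construct the two embeddings. Lemma~\ref{lem:spokes} lets us close any path of bounded even length $2a\geq2$ to a cycle of length $2a+2m-2$ using two spokes, while avoiding any $O(1)$ other vertices.

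For the orientable case, let $F^*$ be the largest integer at most $N/m$ for which $|V|-N+F^*$ is even, and put $j=N-mF^*$. Then $0\leq j<2m$. Choose a cycle $W_1$ of length $2m+2j$. Theorem~\ref{thm:prescribed} applies with $Z=\emptyset$, $t=1$ and $F=F^*-1$. The resulting surface has genus $g_0+j/(2m)=\lceil g_0\rceil$.

For the nonorientable case, we first find a M\"obius band. Take a $2m$-cycle $f_0$ with four consecutive vertices $b',a',a,b$. Join $b$ to $b'$ by a connector whose inner vertices avoid $f_0$. This gives a path with edges $e_0=ab,e_1,\dots,e_{2m}=b'a'$. For $1\leq i\leq2m$, close the path $e_{i-1}e_i$ to a $2m$-cycle $f_i$ using new vertices. Glue discs bounded by $f_0,\dots,f_{2m}$ along the edges $e_i$. They form a closed strip with every vertex on its boundary.

Orient $f_0$ as $b'\to a'\to a\to b$, so that it follows both $e_0$ and $e_{2m}$ in the direction of the path. A coherent orientation would make $f_i$ follow the path backward for odd $i$ and forward for even $i$. Then $f_{2m}$ and $f_0$ would follow $e_{2m}$ in the same direction. So the strip is a M\"obius band. It has $2m+1$ faces, $2m+1$ inner edges, and a boundary cycle of length $(2m+1)(2m-2)$.

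Now put $F^*=\lfloor N/m\rfloor$ and $j=N-mF^*$. Choose $s\in\{1,2\}$ so that $|V|-N+F^*+s$ is even. Take $s$ bands and a cycle of length $2m+2j$, all vertex-disjoint. Let $Z$ consist of the inner edges of the bands, and prescribe the cycle and the $s$ boundary cycles as faces. The hypotheses of Theorem~\ref{thm:prescribed} hold with $t=s+1$ and $F=F^*-1-s(2m+1)$. In the resulting embedding of $G-Z$, replace the faces bounded by the $s$ boundary cycles with the bands. This embeds $G$ with $F^*$ faces in a nonorientable surface, whose genus is $2g_0+j/m=\lceil2g_0\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
The incidence graph of a plane of order $q$ is $(q+1)$-regular of girth $6$ and order $2(q^2+q+1)$. Thus $g_0=(q-1)^2(q+1)/3$, which gives (a).

For (b), write $g=2m$ and choose a prime $q\geq k$ with $q=(1+o(1))k$. There is a $(q+1)$-regular generalized $m$-gon \cite{VanMaldeghem}. Deleting perfect matchings from it leaves a $k$-regular graph of order $(2+o(1))k^{m-1}$, whose girth is still $2m$ by the Moore bound. A cage has no more vertices, so Theorem~\ref{thm:main} applies.

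For (c), a random $k$-set meets a given one with probability at most $k^2/n$. So $H(n,k)$ has order $2\binom nk$ and degree $\binom{n-k}k\geq(1-k^2/n)\binom nk$. Apply Theorem~\ref{thm:main} with $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In the orientable case above, every family in Proposition~\ref{prop:ascending} is a set of faces of some minimum-genus embedding. An embedding has at most $2^N$ sets of faces, which gives the lower bound. Conversely, in an embedding of genus $\lceil g_0\rceil$, the faces longer than $2m$ have total length $O(1)$, so they can be chosen in $N^{O(1)}$ ways. Then repeatedly choose the tile through the first uncovered dart. There are at most $N/m$ steps, each with at most $N$ options.
\end{proof}

\section{Further Directions}\label{sec:further}

Our theorem applies only to graphs of very large degree, and we have not computed the threshold. It therefore leaves finitely many cases of the conjecture of \cite{MU} open, and it does not reach the cages studied in \cite{PAGE}. For planes we expect no orientable exceptions.

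\begin{conjecture}
The incidence graph of every projective plane of order $q\geq2$ has genus $\lceil(q-1)^2(q+1)/3\rceil$.
\end{conjecture}

Our proof does not produce symmetric embeddings, and sometimes none exist. Suppose that $g_0$ is not an integer in Theorem~\ref{thm:main}. Then every minimum-genus orientable embedding has a face longer than $2m$, and such faces have bounded total length. As in \cite[Section~9]{MU}, this rules out vertex-transitivity. For example, for large $k$ the incidence graph of $\mathrm{PG}(2,3^k)$ is vertex-transitive but has no vertex-transitive minimum-genus embedding. Which classical generalized polygons with integral $g_0$ have one?

It would also be useful to know how far from the Moore bound one can go. At twice the Moore bound a graph can be disconnected, so some expansion hypothesis is eventually needed. Among the bipartite Kneser graphs, the middle levels graph $H(2k+1,k)$ is a natural test case. It has girth six but exponentially many vertices in terms of its degree, and it contains no theta, so both the absorber and the switches would have to be replaced.

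\section*{Declaration of AI Use}
This paper was written by an AI system. None of its proofs relies on computer calculation.

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:sources}}\label{app:sources}

Part (a) includes the assertion that the graph is bipartite. For cages of girth $6$, and for cages of girth $8$ or $12$ and large degree, that conclusion also appears in \cite{CagesBipartite}.

\begin{proof}
(a) Let $S(u)$ be the set of ends of the $(m-1)$-paths from $u$. By the girth, $|S(u)|\geq\deg(u)d^{m-2}\geq d^{m-1}$, and $S(u)\cap S(v)=\emptyset$ when $u$ and $v$ are adjacent. Thus, for all neighbors $u$ of $v$, the sets $S(u)$ lie in one set of size at most $(1+c/2)d^{m-1}$. It follows that $\deg u\leq(1+c/2)d$, and hence $N\leq(1+c)d^m\leq d^{m+1}$. It also follows that $|S(u)\triangle S(u')|\leq cd^{m-1}$ whenever $u$ and $u'$ have a common neighbor.

Suppose that a shortest odd cycle has length $2k+1$. Then $k$ steps of length two lead from a vertex to one of its neighbors, so $kc\geq2$ and $k\geq6m$. Distances along a shortest odd cycle equal distances in the graph. The cycle therefore has three vertices at mutual distance at least $2m$. Their sets $S(u)$ are disjoint and contain at least $3d^{m-1}$ vertices in all, a contradiction.

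(b) We use the standard restrictions on a finite thick generalized $m$-gon \cite[Chapter~1]{VanMaldeghem}. Its degrees are constants $d_0+1$ and $d_1+1$ on the two classes, and these are equal if $m$ is odd. The Feit--Higman theorem gives $m\in\{3,4,6,8\}$. The inequalities of Higman and of Haemers and Roos give $\max(d_0,d_1)\leq d^3$, where $d=\min(d_0,d_1)$. Every edge is the last edge of a path of length at most $m$ from a fixed vertex, so
$$
N\leq(1+O(1/d))(d_0d_1)^{m/2}\leq(1+O(1/d))d^{16}.
$$
Only finitely many polygons have $d$ below a given bound, and for large $d$ the conditions of Definition~\ref{def:nearmoore} hold.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:short}}\label{app:short}

We call the vertices of auxiliary graphs \emph{nodes}, and ordered pairs of adjacent nodes \emph{arcs}. A \emph{flow} is an integer function on arcs that changes sign under reversal. Arcs, directed paths and directed cycles are flows in the obvious way. A \emph{circulation} is a flow with net outflow zero at each node. We need two facts about the cube $\{0,1\}^r$.
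\begin{enumerate}[label=(C\arabic*)]
\item For any bijection between two sets of nodes, there are paths of length less than $2r$ from each node to its image, such that every node lies on at most $2r$ of them.
\item A circulation with absolute values at most an integer $B$ is a sum of directed $4$-cycles, each used at most $2B$ times.
\end{enumerate}
Fact (C1) follows from the theorem of Bene\v{s} \cite{Benes} that every permutation of $\{0,1\}^r$, $r\geq1$, is a product of $2r-1$ permutations, each moving every node by distance at most one.

We prove (C2) by induction, the case $r\leq1$ being trivial. Let $\phi_0,\phi_1$ be the restrictions of the circulation to the two layers of $\{0,1\}^{r-1}\times\{0,1\}$. Their sum is a circulation of $\{0,1\}^{r-1}$. By the integrality theorem for network flows, the values of $(\phi_0+\phi_1)/2$ can be rounded up or down to give a circulation $\psi_0$. Both $\psi_0$ and $\psi_1=\phi_0+\phi_1-\psi_0$ are bounded by $B$. For each edge $ab$ of the smaller cube, subtract $(\phi_0-\psi_0)(a,b)$ times the $4$-cycle $(a,0),(b,0),(b,1),(a,1)$. What remains is $\psi_0$ on one layer and $\psi_1$ on the other. It vanishes between the layers, because it is a circulation. Apply induction in each layer.

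\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $x_v$ be the number of darts of $X$ at $v$. When $x_v>0$, choose $r_v$ with $x_v\leq2^{r_v}<2x_v$. Let $2^r$ be the least power of two that is at least $\sum2^{r_v}$, so that $r=O(\log N)$. Taking dyadic intervals in decreasing order of size gives disjoint subcubes $\Omega_v$ of $\{0,1\}^r$ with dimensions $r_v$. They cover more than half the nodes. Hence there is a map $\pi:\{0,1\}^r\to V$ that equals $v$ on $\Omega_v$ and satisfies $|\pi^{-1}(v)|\leq4x_v$.

Give each dart $e\in X$ from $u$ to $v$ its own nodes $a_e\in\Omega_u$ and $b_e\in\Omega_v$. By (C1), choose paths $P_e$ from $a_e$ to $b_e$. Let $H$ be the simple graph obtained from the cube by joining each $a_e$ to every other node of $P_e$. It has maximum degree $O(r)$. As a flow, the arc $(a_e,b_e)$ is $P_e$ plus a sum of directed triangles, namely those of the fan from $a_e$ over $P_e$.

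Let $L\subseteq X$ be balanced. Each $\Omega_v$ contains equally many nodes $b_e$ and $a_e$ with $e\in L$. Use (C1) inside $\Omega_v$ to join the former to the latter. These paths and the $P_e$ with $e\in L$ sum to a circulation of the cube bounded by $O(r)$. By (C2), the flow $\sum_{e\in L}(a_e,b_e)$ is therefore a sum of \emph{pieces} of three kinds: directed triangles of $H$, directed $4$-cycles of $H$, and single arcs $(a,b)$ with $\pi(a)=\pi(b)$. Each arc occurs in at most $k=O(r^2)$ pieces, where $k$ does not depend on $L$.

For every arc $(a,b)$ of $H$, place $k$ connectors directed from $\pi(a)$ to $\pi(b)$, and call them \emph{copies} of $(a,b)$. Each vertex $v$ is a root $O(r^3x_v)$ times, so the family is sparse. Let $Y$ be the union of the copies. Also regard each $e\in X$ as one more copy of $(a_e,b_e)$.

Consider every possible piece and every pair of opposite arcs, and replace its arcs by copies in every possible way. Each result is a balanced set of at most $8m$ darts. Fix a partition of each into directed cycles, and let $\mathcal C$ consist of all these cycles. Each dart of $X\cup Y$ lies in $r^{O(1)}$ of them, so $\mathcal C$ is sparse.

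Given $L$, represent the arcs of its pieces by distinct copies in $L\cup Y$. The pieces have the same total flow as all the copies in $L\cup Y$. So equally many copies of $(a,b)$ and $(b,a)$ remain, and these can be paired. This partitions $L\cup Y$ into members of $\mathcal C$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fractional}}\label{app:fractional}

\begin{proof}
For $e\in D$, let $\mathcal F_e$ be the set of tiles in $D$ through $e$. Proposition~\ref{prop:paths}(iii) and (iv) give $(1-3c)N\leq|\mathcal F_e|\leq N$. For a real function $\omega$ on the tiles in $D$, put $\partial\omega(e)=N^{-1}\sum_{f\in\mathcal F_e}\omega(f)$, and put $\partial\omega=0$ outside $D$. Call a real function on darts \emph{balanced} if at each vertex its sums over entering and leaving darts agree. Both $\partial\omega$ and the indicator $1_D$ are balanced. All norms below are maximum norms.

It suffices to find, for each balanced $\xi$ that vanishes outside $D$, a function $\omega_\xi$ with
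\begin{equation}\label{eq:inverse}
\|\omega_\xi\|=O(\|\xi\|)\qquad\text{and}\qquad\|\xi-\partial\omega_\xi\|=O(c\|\xi\|).
\end{equation}
Indeed, put $\xi_0=1_D-\partial1$ and $\xi_{j+1}=\xi_j-\partial\omega_{\xi_j}$. Then $\|\xi_0\|\leq3c$, and the norms decrease geometrically. So $\omega=1+\sum_j\omega_{\xi_j}=1+O(c)$ satisfies $\partial\omega=1_D$.

Assume $\|\xi\|=1$. Let $e\in D$ go from $x$ to $y$, and let $f$ be uniform in $\mathcal F_e$. A simple random walk on $G$ follows any given $m$-path from its starting vertex with probability at least $(1+c)^{-m}/N$. By Proposition~\ref{prop:paths}(iv), the $m$ steps of $f$ after $e$ are therefore within total variation distance $O(c)$ of a simple random walk from $y$. The same holds for the $m$ steps before $e$, read backward from $x$. By Proposition~\ref{prop:paths}(ii), the last edge of an $m$-step walk is within $O(c)$ of uniform.

Let $P$ be the operator that averages a function on $V$ over the neighbors of each vertex. Let $\phi(v)$ be the mean of $\xi$ over the darts of $G$ leaving $v$. By balance, this is also its mean over those entering $v$. Put
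$$
\psi=\left(1+P+\dots+P^{m-2}+\tfrac12P^{m-1}\right)\phi,\qquad
\chi=\psi-P\psi,\qquad
\alpha=\frac1N\sum_v\deg(v)\psi(v).
$$
The dart opposite $e$ in $f$ lies on both walks, and we count half of it with each. This gives
$$
\mathbb E\sum_{e'\in f}\xi(e')=\xi(e)+\psi(x)+\psi(y)+O(c).
$$
The vertices of $f$ are the first $m$ vertices of the two walks, and $(1+P+\dots+P^{m-1})\chi=\psi-P^m\psi$. Since $x$ and $y$ lie in different classes, $P^m\psi(x)+P^m\psi(y)=\alpha+O(c)$. Hence
$$
\mathbb E\sum_{v\in V(f)}\chi(v)=\psi(x)+\psi(y)-\alpha+O(c).
$$
Define $\omega_\xi(f)=\sum_{e'\in f}\xi(e')-\sum_{v\in V(f)}\chi(v)-\alpha$. Then $\|\omega_\xi\|=O(1)$, and $\partial\omega_\xi(e)=\mathbb E\,\omega_\xi(f)+O(c)=\xi(e)+O(c)$. This proves \eqref{eq:inverse}.
\end{proof}

\end{document}
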